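# Loading an ultracold Fermi gas into any orbital band of a one-dimensional optical lattice by intensity modulation alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit scheme that transfers a noninteracting Fermi gas from the ground band of a one-dimensional optical lattice to any chosen higher band, and we prove that its efficiency tends to 100%. The shortcut sequences previously optimized for this task reach 95% in the $p$-band with lattice phase shifts and 48% without them. Our waveform needs no phase shift and no optimization, and it is the same for every lattice depth. Its mean loss after a time $T$ is at most $C(\ln T)^{14}/T$, with no truncation of the band structure. The same bound holds for pure on/off switching. For odd bands, we show that every phase-free scheme loses a fraction at least of order $1/L$, where $L$ is the distance travelled by the atoms. Our waveform attains this limit up to logarithms. We also find the exact optimal phase-free efficiency for finitely many occupied quasi-momenta. The results are asymptotic, and the constant $C$ is not evaluated.

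## I. Introduction

Atoms in the higher bands of an optical lattice carry an orbital degree of freedom, which makes them useful for simulating multi-orbital materials [1]. Such experiments begin by transferring the gas out of the $s$-band. The available techniques include Raman transitions [2], population exchange in a superlattice [3], and shortcut sequences of lattice pulses [4].

Fermions are harder to load than a Bose-Einstein condensate (BEC), because one control must serve the whole Brillouin zone. Yu *et al.* [5] optimized five-segment on/off sequences for this purpose. They found a mean $p$-band efficiency of about 48% with a fixed lattice, 90% with one adjustable phase, and 95% with three. They regarded phase control as essential, since the $s$- and $p$-bands have opposite parity. A recent experiment with such a sequence measured a $p$-band fraction of $45.1\pm1.1\%$, and named the inhomogeneous lattice depth as a possible source of its disagreement with theory [6]. Numerical optimal control of both phase and intensity has given a band-averaged gate fidelity of 99.3% at a depth of $17E_R$ [7]. None of these works proves that the efficiency can approach one.

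Here we prove that it can, at every depth and without phase control. Parity forbids the transfer only at the center and edge of the zone, and these points hold a vanishing fraction of a Fermi sea. The scheme has three steps:

1. The lattice is lowered, which maps Bloch states to plane waves.
2. A weak chirped intensity modulation sweeps through the Bragg resonances of the whole zone.
3. The lattice is raised again.

Several ingredients are known. Intensity modulation couples the $s$- and $p$-bands away from the symmetry points [8]. Band mapping is standard [9], and frequency sweeps are used in Bragg atom optics [10,11]. Our pulse has the hyperbolic-secant shape familiar from magnetic resonance [12]. The new part is the complete whole-band protocol, its error bound up to the points where the gaps close, and the matching lower bound.

Section II defines the model. Section III gives the waveform and the two main theorems. Section IV discusses the number of occupied states and compares with other schemes, and Section V summarizes. The estimates used in Section III are proved in the appendices.

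## II. Model

We use the single-particle model of Ref. [5] with the lattice phase fixed at zero. In units where $\hbar$, the recoil energy $E_R$ and the lattice wave number equal one,

$$H=p^2-u(t)\cos^2x,\qquad 0\le u(t)\le s .$$

Here $s$ is the depth of the initial and final lattice. The quasi-momentum $q\in[-1,1]$ is conserved. Reflection relates $q$ to $-q$, so we take $q\in[0,1]$ and write

$$\bar q=1-q,\qquad d=\min(q,\bar q).$$

In the basis $e^{i(q+2j)x}$, $j\in\mathbb Z$, and after dropping the constant $-u/2$,

$$H_q(u)=D-\frac u4W. \tag{1}$$

The operator $D=p^2$ is diagonal. The operator $W=2\cos2x$ changes $j$ by $\pm1$ and has norm 2.

For $u>0$ every eigenvalue of Eq. (1) is simple. Indeed, two square-summable solutions of the three-term eigenvalue recurrence have a constant Wronskian, which must vanish. We denote the real normalized eigenvectors by $\phi_m(u,q)$, with $m=0$ for the $s$-band and $m=1$ for the $p$-band.

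Let $\psi_q(t)$ start from $\phi_0(s,q)$. The fidelity for loading band $n$ in time $T$, and the mean efficiency, are

$$F_n(q)=|\langle\phi_n(s,q)|\psi_q(T)\rangle|^2,\qquad \bar F_n=\int_0^1F_n(q)\,dq .$$

For $0<q<1$, let $|m\rangle$ be the plane wave with $m<|p|<m+1$. Its energy is $\varepsilon_m=(m+q)^2$ for even $m$ and $(m+\bar q)^2$ for odd $m$. Consecutive energies differ by at least $4d$.

The operator $W$ couples the following pairs, which we call bonds. Bond 0 joins $|0\rangle$ to $|1\rangle$, and bond $k\ge1$ joins $|k-1\rangle$ to $|k+1\rangle$. The transition frequency of bond $k$ is

$$4(k+z_k),\qquad z_k=\bar q\ \ (k\text{ even}),\qquad z_k=q\ \ (k\text{ odd}). \tag{2}$$

Thus a sweep from $4k$ to $4k+4$ meets bond $k$ once for every $q$ and meets no other bond.

## III. Method and Results

### A. The waveform

The waveform has one large parameter $\tau$. Put

$$\ell=\ln\tau,\qquad \nu=\ell^2/\tau,\qquad u(t)=s\,f(t).$$

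Time is measured from a separate origin in each stage.

1. Lower $f=e^{-t/\tau}$ from 1 to $\nu$.
2. For odd $n$, apply the pulses $k=0,2,\dots,n-1$ in this order. For even $n$, apply $k=1,3,\dots,n-1$. Pulse $k$ is
$$f=\sqrt{\nu y(1-y)}\,(1+\cos\theta),\qquad \dot\theta=\omega=4(k+y),\qquad y=\frac1{1+e^{-t/\tau}}, \tag{3}$$
where $y$ runs from $\nu$ to $1-\nu$.
3. Raise $f=\nu e^{t/\tau}$ from $\nu$ to 1.

Loading the $p$-band takes a single pulse. The function $f$ lies in $[0,1]$ and does not depend on $s$. For large $\tau$ the total time satisfies $\tau\le T\le(n+3)\tau\ell$.

There is also an on/off version. Divide $[0,T]$ into cells of length at most $\tau^{-3/2}$. In each cell, keep the lattice at full depth for a fraction of the time equal to the mean of $f$ over that cell, and keep it off otherwise. This is a zero-phase sequence of the kind used in Ref. [5], with more segments.

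### B. Loading efficiency

**Theorem 1.** *Fix $n\ge1$ and $0<s_1\le s_2$. There are constants $C$ and $\tau_0$ such that, for all $\tau\ge\tau_0$, $s\in[s_1,s_2]$ and $0<q<1$, both versions of the waveform satisfy*

$$1-F_n(q)\le\frac{C(\ln\tau)^{12}}{\tau\,d},\qquad 1-\bar F_n\le\frac{C(\ln T)^{14}}{T}. \tag{4}$$

Below, $C$ and $c$ denote positive constants that depend only on $n,s_1,s_2$. The small parameter of the proof is

$$\kappa=\sqrt{\nu/d}.$$

The following lemmas hold for large $\tau$. Lemmas 1 and 2 also assume $\kappa\le\kappa_0$, where $\kappa_0$ is a sufficiently small constant.

**Lemma 1** (Appendix A). *For $m\in\{0,n\}$, the downward ramp carries $\phi_m(s,q)$ to $|m\rangle$, and the upward ramp carries $|m\rangle$ to $\phi_m(s,q)$. Each statement holds up to a phase and an error of norm at most $C\kappa^2$.*

**Lemma 2** (Appendix B). *For $k\le n-1$, pulse $k$ carries the lower state of bond $k$ to the upper one, up to a phase and an error of norm at most $C\ell^5\kappa$.*

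**Lemma 3** (Appendix C). *The waveform has $\|p\psi_q(t)\|\le C\ell$ for all $t$ and all $q\in[0,1]$. Replacing it by its on/off version changes $\psi_q(T)$ by at most $C\ell^2\tau^{-1/2}$.*

*Proof of Theorem 1.* If $\kappa>\kappa_0$, the first bound in Eq. (4) is trivial for large $C$. Otherwise, the bonds addressed in stage 2 form a path from $|0\rangle$ to $|n\rangle$. The evolution is unitary, so the errors of the stages add. Since $\kappa\ge\ell\tau^{-1/2}$, their sum is at most $C\ell^5\kappa$ in both versions. Hence

$$1-F_n(q)\le C\ell^{10}\kappa^2=\frac{C\ell^{12}}{\tau d}.$$

Integrating the smaller of this bound and 1 over $q$ gives $1-\bar F_n\le C\ell^{13}/\tau$. The bounds on $T$ then give the second inequality. ∎

### C. The limit set by parity

For an arbitrary intensity waveform, define

$$L=\sup_q\,2\int_0^T\|p\psi_q(t)\|\,dt .$$

The velocity is $2p$, so $L$ is the largest distance covered at the root-mean-square speed.

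**Theorem 2.** *Let $n$ be odd and $s>0$. There is a constant $L_s$, depending only on $s$ and $n$, such that every measurable control $0\le u(t)\le s$ satisfies*

$$F_n(0)=F_n(1)=0,\qquad 1-\bar F_n\ge\frac{\pi}{2(L+L_s)}. \tag{5}$$

*Moreover, $L\le2T\sqrt{1+s/2}+sT^2$.*

*Proof.* At $q=0$ and $q=1$, the reflection $x\to-x$ acts within the sector and commutes with $H_q(u)$. The eigenvector $\phi_m$ has parity $(-1)^m$ there, by the standard ordering of the Mathieu functions [17]. This proves the first statement.

In the basis labelled by $j$,

$$H_{q'}-H_q=2(q'-q)p+(q'-q)^2 .$$

By Duhamel's formula, $q\mapsto\psi_q(T)$ is therefore Lipschitz with constant $L+\max_q\|\partial_q\phi_0\|$. Put

$$L_s=\pi+\max_q\|\partial_q\phi_0\|+\max_q\|\partial_q\phi_n\|,\qquad M=L+L_s .$$

These maxima are finite because the eigenvalues at depth $s$ are simple.

The angle $\alpha(q)=\arccos\sqrt{F_n(q)}$ is the Fubini–Study distance between the final state and the target. It is Lipschitz with constant at most $M$, and it equals $\pi/2$ at both ends of the interval. Hence $1-F_n\ge\cos^2(Md)$ for $d\le\pi/2M$. The two end regions do not overlap, because $M\ge\pi$. Each contributes at least $\pi/4M$ to the loss, which proves Eq. (5).

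Finally, the ground energy is at most $q^2\le1$, so $\|p\psi_q(0)\|^2\le1+s/2$. Also $\|[p,H_q]\|\le s$, so $\|p\psi_q(t)\|\le\sqrt{1+s/2}+st$. Integration gives the bound on $L$. ∎

**Corollary 1.** *For odd $n$ and large $L_0$, the infimum of $1-\bar F_n$ over all intensity waveforms with $L\le L_0$ lies between*

$$\frac{\pi}{2(L_0+L_s)}\qquad\text{and}\qquad\frac{C(\ln L_0)^{15}}{L_0}.$$

*Proof.* The lower bound is Eq. (5). By Lemma 3, our waveform has $L\le C\tau\ell^2$. Choose $\tau$ so that this bound equals $L_0$, and use $1-\bar F_n\le C\ell^{13}/\tau$. ∎

The rate $1/T$ is likewise optimal, up to logarithms, among schemes whose kinetic energy stays below a power of $\ln T$. Our waveform belongs to this class. For schemes that accelerate the atoms, Theorem 2 gives only a loss of at least $c/T^2$. We do not know whether that faster rate is attainable.

## IV. Discussion

### A. Dependence on the number of occupied quasi-momenta

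Reference [5] found that the efficiency of its optimized sequences falls as more quasi-momenta are occupied. Without phase control, the best possible efficiency shows the opposite trend.

**Corollary 2.** *Let $Q$ quasi-momenta be equally occupied, of which $Q_0$ lie at the center or edge of the zone. For odd $n$ and any depth, the supremum of the mean efficiency over zero-phase on/off sequences is exactly $1-Q_0/Q$.*

*Proof.* Theorem 2 gives zero fidelity for the $Q_0$ symmetric states. Theorem 1 gives fidelity tending to one for all the others simultaneously. ∎

A BEC at $q=0$ therefore cannot be loaded at all. A filled band on a ring of $N_s$ sites has optimal efficiency $1-1/N_s$ for odd $N_s$ and $1-2/N_s$ for even $N_s$.

Parity also suggests a reason for the 48% found in Ref. [5]. A zero-phase sequence gives opposite $p$-orbital amplitudes on sites $l$ and $-l$, and none on the starting site. If only nearest neighbors are reached, then $F_1(q)\le\sin^2\pi q$ and $\bar F_1\le1/2$. We have not checked that the sequences of Ref. [5] meet this condition.

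### B. Comparison with other loading schemes

Theorem 1 exceeds any fixed efficiency below one, including the 95% of Ref. [5] and the 99.3% of Ref. [7]. It uses fewer controls than either, and it covers every depth and every target band. A single waveform also serves a whole interval of depths. The bound therefore survives averaging over a static intensity profile within that interval, which is the kind of inhomogeneity noted in Ref. [6].

The closest rigorous results concern chirped pulses with one scalar control [13,14]. Liang, Boscain and Sigalotti [14] treat finitely many levels. They require the coupling to stay away from zero, and the swept frequency window to be separated from every other transition. Our system has infinitely many levels, and neighboring transitions touch the window at both ends of the zone. The choice $\dot y\propto y(1-y)$, with amplitude proportional to $\sqrt{\dot y}$, is what controls the error there.

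Like Refs. [13,14], our proof combines averaging with adiabatic following. It also uses Berry's adiabatic iteration [15]. Theorem 2 quantifies the numerical observation of Ref. [7] that short pulses vary slowly in $q$.

The gain in efficiency costs time. We claim no speed advantage over five-segment shortcuts, and we have not computed the duration at which the waveform passes 95%. The powers of the logarithm are not optimized. As in Ref. [5], the model omits interactions and external confinement. These omissions matter more for a slow scheme, particularly while the lattice is shallow.

## V. Summary

Intensity modulation alone loads a Fermi sea into any band of a one-dimensional lattice, with an efficiency that provably tends to one. The waveform is explicit and independent of the depth. For the $p$-band and the other odd bands, parity makes the optimal loss inversely proportional to the distance travelled, up to logarithms. The optimal exponent in time remains open and lies between 1 and 2.

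## Appendix A: THE RAMPS

We prove Lemma 1. Write $\phi=\phi_m$, let $E$ be its energy, and let $G$ be the inverse of $H_q-E$ on the complement of $\phi$, extended by zero. With $\vartheta=u\partial_u$, we claim that for $0<u\le s_2$ and $0<q<1$,

$$\|\vartheta\phi\|+\|\vartheta^2\phi\|\le C,\qquad \|G\|+\|\vartheta G\|\le C/d. \tag{A1}$$

On the rectangle $[0,s_2]\times[0,1]$, the eigenvalue $E$ is simple except possibly at the corners $(u,q)=(0,0)$ and $(0,1)$. Away from a degenerate corner, Eq. (A1) follows from analytic perturbation theory [16] and compactness.

Near a degenerate corner, level $m$ belongs to a pair that is separated from the rest of the spectrum. The spectral projector $\Pi$ of this pair is analytic in $(u,q)$. Apply $\Pi$ to the two plane waves and orthonormalize symmetrically. In the resulting real analytic frame, the pair Hamiltonian is $b_0+b_1\sigma_z+b_2\sigma_x$.

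At $u=0$ we have $(b_1,b_2)=(c_1d,0)$ with $c_1\ne0$. At $d=0$, reflection exchanges the two frame vectors, so $b_1=0$. There $2|b_2|$ is the gap, which vanishes only at $u=0$. Consequently

$$\mathbf b=(b_1,b_2)=\big(c_1d,\;c_2u^a[1+O(u)]\big)+O(ud),$$

with $c_2\ne0$ and an integer $a\ge1$. The two remainders are $u$ and $ud$ times analytic functions. In a small neighborhood of the corner, it follows that

$$|\mathbf b|\ge c(d+u^a),\qquad |\vartheta\mathbf b|+|\vartheta^2\mathbf b|\le C(d+u^a).$$

The polar angle of $\mathbf b$ thus has bounded $\vartheta$ and $\vartheta^2$ derivatives. This gives the first part of Eq. (A1).

The operator $G$ is the sum of two terms. One is $\pm(2|\mathbf b|)^{-1}$ times the projector on the partner state. The other is the resolvent on the range of $1-\Pi$, which is bounded together with its $\vartheta$ derivative. This gives the second part.

On a ramp, $\dot\phi=\mp\vartheta\phi/\tau$, and $\dot\phi$ is orthogonal to $\phi$. Put $\chi=iG\dot\phi$. The function $e^{-i\int E\,dt}(\phi+\chi)$ solves the Schrödinger equation with a residual of norm $\|\dot\chi\|$. By Eq. (A1),

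$$\|\chi\|\le\frac{C}{\tau d},\qquad \|\dot\chi\|\le\frac{C}{\tau^2d}.$$

The ramp lasts at most $\tau\ell$, so its error is at most $C\ell/(\tau d)\le C\kappa^2$.

At the shallow end, the perturbation has norm $s\nu/2$ and the free level spacing is at least $4d$. Hence $\phi_m(s\nu,q)=\pm|m\rangle+O(\kappa^2)$. ∎

## Appendix B: THE CHIRPED PULSE

We prove Lemma 2. Write $z=z_k$, and let $|\mathrm{lo}\rangle$ and $|\mathrm{hi}\rangle$ be the two states of bond $k$. During the pulse,

$$H=D-\lambda\,(2+e^{i\theta}+e^{-i\theta})\,W,\qquad \lambda=\frac s8\sqrt{\nu y(1-y)} .$$

The pulse lasts at most $2\tau\ell$. We will use

$$\tau\dot y=y(1-y),\qquad |\tau\dot\lambda|\le\lambda,\qquad \lambda\ge c\nu,\qquad \lambda^2dt=(s/8)^2\ell^2\,dy. \tag{B1}$$

Define $\rho=\max\{d,\,y(1-y)\}$ and $\mu=\lambda^2/\rho$. Then

$$\mu=\min\{\lambda^2/d,\ (s/8)^2\nu\},\qquad \lambda/\rho\le C\kappa. \tag{B2}$$

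In this appendix $\partial_t$ is taken at fixed $\theta$. We consider operators that connect states a bounded number of bonds apart and are trigonometric polynomials in $\theta$ of bounded degree. Such an operator is called *first order* if its coefficients and their $\tau\partial_t$ derivatives are $O(\lambda)$. It is called *second order* if they are $O(\mu)$.

### 1. An averaging step

Suppose that $H=H_0+V_r+V_n+R$. Here $H_0$ is diagonal with entries $e_m$, the terms $V_r$ and $V_n$ are Hermitian and first order, and $R$ is second order.

A term $v\,e^{ij\theta}|l\rangle\langle m|$ has detuning $\Delta=e_l-e_m+j\omega$. Assume that every term of $V_n$ satisfies

$$|\Delta|\ge\rho,\qquad |\tau\partial_t\Delta|\le C|\Delta|. \tag{B3}$$

Let $X$ be obtained from $V_n$ by replacing each $v$ with $-v/\Delta$. Then $X$ is anti-Hermitian, and

$$[H_0,X]-i\omega\,\partial_\theta X=-V_n,\qquad \|X\|+\|\tau\partial_tX\|\le C\lambda/\rho\le C\kappa .$$

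The substitution $\psi=e^X\psi'$ gives the Hamiltonian

$$
\begin{aligned}
&H_0+e^{-X}(V_r+V_n+R)e^X-\int_0^1e^{-aX}(V_n+i\partial_tX)e^{aX}\,da\\
&\qquad=H_0+V_r+R+\big[V_r+\tfrac12V_n,\,X\big]+O(\nu\kappa).
\end{aligned}
$$

The remainder collects terms of size $\lambda\|X\|^2$, $\|R\|\|X\|$ and $\|\partial_tX\|$. Dropping it changes the final state by at most $C\nu\kappa\tau\ell=C\ell^3\kappa$. The commutator is second order.

Thus $V_n$ can be removed at the cost of a new second-order term and an error $C\ell^3\kappa$.

### 2. Removing the nonresonant terms

Take $H_0=D$. Let $V_r$ consist of the static coupling on bond 0 and the resonant term $-\lambda e^{-i\theta}|\mathrm{hi}\rangle\langle\mathrm{lo}|+\mathrm{H.c.}$ By Eq. (2), every other term has $|\Delta|\ge4$, with these exceptions:

- The co-rotating term on bond $k-1$ has $|\Delta|=4(z+y)$.
- The co-rotating term on bond $k+1$ has $|\Delta|=4(2-z-y)$.
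- For $k=0$, the counter-rotating term on bond 0 has $|\Delta|=4(z+y)$.

All these terms satisfy Eq. (B3), and we remove them.

The static coupling on bond 0 can exceed the splitting $4\bar q$, so we diagonalize it exactly. With $\tan\gamma=\lambda/\bar q$, replace

$$|0\rangle\to\cos\tfrac\gamma2|0\rangle+\sin\tfrac\gamma2|1\rangle,\qquad |1\rangle\to\cos\tfrac\gamma2|1\rangle-\sin\tfrac\gamma2|0\rangle .$$

We keep the same labels for the rotated states. Their energies are

$$e_0=\varepsilon_0-2\xi,\qquad e_1=\varepsilon_1+2\xi,\qquad \xi=\sqrt{\bar q^2+\lambda^2}-\bar q,$$

and $e_m=\varepsilon_m$ for $m\ge2$. From $\xi\le\lambda^2/2\bar q$ and $d\le2q\bar q$, and by direct differentiation,

$$\xi\le C\kappa^2\min\{y(1-y),\,q\},\qquad |\tau\dot\xi|\le\xi,\qquad |d\xi/dy|\le C\kappa^2. \tag{B4}$$

In particular $e_2-e_1=8q-2\xi\ge4q$. All levels $e_m$ therefore remain at least $4d$ apart.

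The rotation adds a term proportional to $\dot\gamma=(\dot\lambda/\lambda)\sin\gamma\cos\gamma$. Both $\dot\gamma$ and $\tau\ddot\gamma$ are bounded by $C\tau^{-1}\min(1,\lambda/\bar q)$. This is $O(\mu)$, because $\tau^{-1}\le\nu\le C\lambda$. The added term is thus second order.

In the rotated basis, the resonant coupling is $-g\,e^{-i\theta}|\mathrm{hi}\rangle\langle\mathrm{lo}|+\mathrm{H.c.}$ Here $g=\lambda\cos^2(\gamma/2)$ for $k=0$, $g=\lambda\cos(\gamma/2)$ for $k=1,2$, and $g=\lambda$ otherwise. In every case $\lambda/2\le g\le\lambda$.

For $k\le2$ the rotation also produces cross terms, of size at most $C\min(\lambda,\lambda^2/\bar q)$. Put $Y=1-y$ for $k=1$, and $Y=y$ for $k=0,2$. The cross terms and their detunings are:

| $k$ | Operator multiplying $e^{-i\theta}$ | Detuning |
|---|---|---|
| 0 | $\lvert0\rangle\langle0\rvert$ and $\lvert1\rangle\langle1\rvert$ | $-4Y$ |
| 0 | $\lvert0\rangle\langle1\rvert$ | $-4Y-(e_1-e_0)$ |
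| 1 | $\lvert2\rangle\langle1\rvert$ | $4Y-8\bar q-2\xi$ |
| 2 | $\lvert3\rangle\langle0\rvert$ | $-4Y+8\bar q+2\xi$ |

Split these terms with a fixed smooth cutoff in $Y/\bar q$ that changes between 4 and 8. The $\tau\partial_t$ derivative of the cutoff is bounded.

Where $Y\le8\bar q$, we have $\rho\le8\bar q$, so that part is already second order. Where $Y\ge4\bar q$, Eq. (B4) gives $|\Delta|\ge Y\ge\rho$, and Eq. (B3) holds. A second averaging step removes that part.

Up to an error $C\ell^3\kappa$, we are left with

$$H=\sum_me_m|m\rangle\langle m|-g\big(e^{-i\theta}|\mathrm{hi}\rangle\langle\mathrm{lo}|+\mathrm{H.c.}\big)+R, \tag{B5}$$

where $R$ is second order. At both ends of the pulse $\gamma=O(\kappa^2)$. The transformations made so far are therefore within $C\kappa$ of the identity there.

### 3. Following the resonant pair

Pass to the frame in which $|\mathrm{hi}\rangle$ rotates as $e^{-i\theta}$. Apart from $R$ and a scalar, the pair Hamiltonian is

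$$\tfrac12(\delta\sigma_z-2g\sigma_x),\qquad \delta=e_{\rm hi}-e_{\rm lo}-\omega=4(z-y)+O(\xi).$$

Define the local energy scale and rate

$$w=\sqrt{(y-z)^2+\nu d},\qquad r=(1+d/w)/\tau .$$

We have $y(1-y)\le d+|y-z|$ and $w\ge\kappa d\ge\nu$. These inequalities give

$$\lambda\le Cw,\qquad \xi\le C\kappa w,\qquad \dot y\le wr,\qquad r/w\le2/\ell^2. \tag{B6}$$

If $|y-z|\le d/2$, then $y(1-y)\ge d/4$ and $g\ge c\sqrt{\nu d}$. If $|y-z|>d/2$, then $|y-z|\ge cw$. In both cases the gap $\Omega_0=\sqrt{\delta^2+4g^2}$ lies between $cw$ and $Cw$. The same division into two regions gives

$$\int\frac{dy}w\le C\ell,\qquad \int r\,dt\le C\ell. \tag{B7}$$

We now apply adiabatic iteration [15]. Diagonalizing the pair Hamiltonian gives $\frac12(\Omega_0\sigma_z+\eta_0\sigma_y)$, where $\eta_0$ is, up to sign, the derivative of the mixing angle. Successive rotations, alternately about the $x$ and $y$ axes, give

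$$\beta_{i+1}=\arctan(\eta_i/\Omega_i),\qquad \Omega_{i+1}=\sqrt{\Omega_i^2+\eta_i^2},\qquad \eta_{i+1}=\pm\dot\beta_{i+1}.$$

To estimate them, fix a real time and evaluate $w$ and $r$ there. The functions $y$ and $\lambda$ are analytic for $|\mathrm{Im}\,t|<\pi\tau$. On a complex disk of radius $c/r$ around the chosen time, with $c$ small, $\lambda$ changes by a small relative amount. By Eq. (B6), $\delta$ and $g$ change by a small fraction of $w$. Hence $\Omega_0$ is analytic on this disk, with $|\Omega_0|$ comparable to $w$. Cauchy's estimate gives $|\eta_0|\le Cr$ on a disk of half the radius.

Perform $N=\lceil2\ell\rceil$ iterations, shrinking this radius by a fraction $1/2N$ of its initial value each time. Cauchy's estimate gives

$$\sup|\eta_{i+1}|\le CN\frac rw\sup|\eta_i|\le\frac12\sup|\eta_i|$$

for large $\tau$, since $Nr/w=O(1/\ell)$. The total change of $\Omega_i$ is $O(r^2/w)\ll w$, so the induction closes.

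Let $U$ be the product of all the rotations, including the first. At every real time,

$$|\eta_N|\le\frac{Cr}\tau,\qquad \|\dot U\|\le Cr,\qquad \sum_{i\ge1}|\beta_i|\le\frac{Cr}w,\qquad \big|\Omega_N-|\delta|\big|\le\frac{C\lambda^2}w+Cr. \tag{B8}$$

By Eq. (B7), dropping $\eta_N$ costs at most $C\ell/\tau\le C\kappa$.

At the two ends of the pulse, $|y-z|\ge d/2$. There $g/|\delta|$ and $r/w$ are both $O(\kappa^2)$. The detuning $\delta$ is positive at the start and negative at the end. The lower state of the frame $U$ is therefore $|\mathrm{lo}\rangle$ at the start and $|\mathrm{hi}\rangle$ at the end, up to phases and $O(\kappa^2)$. We call it the tracked state.

### 4. The second-order terms

It remains to show that $R$ removes little amplitude from the tracked state. By Eq. (B4), $\delta$ is strictly decreasing and has a single zero.

In the frame $U$, pass to the interaction picture defined by the undressed energies. For the pair, these are the smaller and the larger of $e_{\rm lo}$ and $e_{\rm hi}-\omega$. For the other levels they are the $e_m$.

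The Hamiltonian becomes $A+B$. Here $A$ is the part of $R$ that connects the tracked state to its complement, and $B$ preserves the tracked state up to a phase. Equations (B1), (B2), (B7) and (B8) give

$$\int(\|A\|+\|B\|)\,dt\le C\ell^3. \tag{B9}$$

On either side of the zero of $\delta$, the operator $A$ is a sum of a bounded number of matrix elements $a(t)e^{i\Phi(t)}$. They satisfy

$$|a|\le C\mu,\qquad |\dot a|\le C\nu r,\qquad \dot\Phi=e_l-e_m+j\omega,$$

with $l\ne m$ and a bounded integer $j$. There are two cases.

- If $j=0$, then $|\dot\Phi|\ge4d$. Also $\dot\Phi$ is monotone on each side of $y=1/2$.
- If $j\ne0$, Eq. (B4) gives $|d\dot\Phi/dy|\ge3$. The set where $|\dot\Phi|\le\kappa d$ is then an interval of length at most $\kappa d$ in $y$.

On such a resonant interval, Eqs. (B1) and (B2) give

$$\int|a|\,dt\le\frac Cd\int\lambda^2dt\le C\ell^2\kappa .$$

The remaining times form a bounded number of intervals on which $\dot\Phi$ is monotone and $|\dot\Phi|\ge\kappa d$. On any part of one of these, integration by parts gives

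$$\Big|\int a\,e^{i\Phi}dt\Big|\le\frac{C}{\kappa d}\Big(\sup|a|+\int|\dot a|\,dt\Big)\le\frac{C\nu\ell}{\kappa d}=C\ell\kappa .$$

Hence $S(t)=\int^tA\,dt'$, integrated from the start of the pulse, satisfies $\|S(t)\|\le C\ell^2\kappa$ throughout.

Finally, write Duhamel's formula for the propagators generated by $A+B$ and by $B$. One integration by parts, using $A=\dot S$, bounds their difference by

$$\sup_t\|S\|\,\Big[1+\int(\|A\|+2\|B\|)\,dt\Big]\le C\ell^5\kappa .$$

All the earlier errors are smaller than this, and Lemma 2 follows. ∎

## Appendix C: KINETIC ENERGY AND ON/OFF SWITCHING

We prove Lemma 3. On a ramp, $d\langle H\rangle/dt=-\dot u\langle W\rangle/4$, and $|\langle H\rangle-\langle D\rangle|\le s/2$. The kinetic energy therefore changes by at most $3s/2$.

During a pulse, write $H=D+V$ and let $K=\max\{D,(2n+1)^2\}$. A bond on which $K$ changes has frequency greater than $8n\ge2\omega$.

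For each term $v\,e^{ij\theta}|l\rangle\langle m|$ of $V$ on such a bond, give a Hermitian operator $Z$ the coefficient

$$v\,\frac{K_l-K_m}{\varepsilon_l-\varepsilon_m+j\omega}.$$

The fraction has modulus at most 2, because $|K_l-K_m|\le|\varepsilon_l-\varepsilon_m|$. Hence $\|Z\|+\|\tau\partial_tZ\|\le C\lambda$ for every $q\in[0,1]$. By construction, $i[V,K]+i[D,Z]+\omega\,\partial_\theta Z=0$. It follows that

$$\frac d{dt}\langle K+Z\rangle=\big\langle i[V,Z]+\partial_tZ\big\rangle=O(\lambda^2+\lambda/\tau).$$

By Eq. (B1), the integral over the pulse is $O(\ell^2)$. Thus $\|p\psi_q(t)\|\le C\ell$ throughout the waveform.

Now let $\tilde u$ be the on/off control, with Hamiltonian $\tilde H$ and propagator $\tilde U$. The function $I(t)=\int_0^t(\tilde u-u)\,dt'$ vanishes at $0$ and $T$, and satisfies $|I|\le s\tau^{-3/2}$. Duhamel's formula and one integration by parts give

$$\tilde\psi_q(T)-\psi_q(T)=\frac14\int_0^TI(t)\,\tilde U(T,t)\,(\tilde HW-WH)\,\psi_q(t)\,dt .$$

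Here $\tilde HW-WH=[D,W]-(\tilde u-u)W^2/4$, and $\|[D,W]\psi\|\le8(\|p\psi\|+1)$ for a normalized $\psi$. The difference therefore has norm at most $C\tau^{-3/2}\ell\,T\le C\ell^2\tau^{-1/2}$. ∎
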